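\documentclass[reqno,twoside,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}

\title{A short proof of the Schauder theorems for the Ornstein-Uhlenbeck operator in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Schauder and Zygmund estimates of Cerrai and Lunardi for the Ornstein-Uhlenbeck operator in a separable Banach space. The estimates are reduced to an inequality for one real Gaussian variable, and the semigroup is never differentiated.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be a centered, possibly degenerate, Gaussian measure on a separable Banach space $X$, with Cameron-Martin space $H$. The Ornstein-Uhlenbeck semigroup acts on the space $C_b(X)$ of bounded continuous functions by
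\begin{equation}\label{OU}
T(t)f(x)=\int_X f\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\big)\,\gamma(dy),\quad t\geq 0 .
\end{equation}
Its generator $L$ in $C_b(X)$, a realization of $\mathrm{div}_\gamma\nabla_H$, is defined through its resolvent: for $\lambda>0$ and $f\in C_b(X)$, the unique solution of $\lambda u-Lu=f$ is
\begin{equation}\label{res}
u(x)=\int_0^\infty e^{-\lambda t}\,T(t)f(x)\,dt .
\end{equation}

The main theorem of Cerrai and Lunardi \cite{CL} says that if $f$ is $\alpha$-H\"older continuous along $H$, with $0<\alpha<1$, then $u$ has two bounded and continuous Fr\'echet derivatives along $H$, and the second one is again $\alpha$-H\"older continuous along $H$. They also obtain a Zygmund estimate for $\nabla_Hu$ when $f$ is only bounded and continuous, and a Schauder estimate for the function
\begin{equation}\label{mild}
v(t,x)=T(t)f(x)+\int_0^t T(s)g(t-s,\cdot)(x)\,ds,\quad t\in[0,T],\ x\in X,
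\end{equation}
which is the mild solution of $v_t=Lv+g$, $v(0,\cdot)=f$.

The proof in \cite{CL} and its extensions in \cite{LR,BF} follow a common plan. One differentiates the semigroup three times, estimates the derivatives both for bounded and for differentiable data, and interpolates to reach H\"older data. Then one differentiates \eqref{res} twice under the integral sign, and a second interpolation argument gives the H\"older continuity of the Hessian.

Here we prove the three theorems, under the same hypotheses, without these steps. We write down a linear form $A(x)$ and a symmetric bilinear form $B(x)$ and show directly that
\begin{equation}\label{goal}
\big|u(x+h)-u(x)-A(x)(h)-\tfrac12B(x)(h,h)\big|\leq C\|h\|_H^{2+\alpha},\quad x\in X,\ h\in H.
\end{equation}
An algebraic identity then shows at once that $A$ and $B$ are the derivatives of $u$ and that $B$ is H\"older continuous.

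The advantage of \eqref{goal} is that it involves only one direction. By the Cameron-Martin formula, its left-hand side comes from integrating $f(e^{-t}x+\sqrt{1-e^{-2t}}\,y)$ against a mean zero function of the component of $y$ along $h$. In finite dimension one would now subtract the value of $f$ at $y=0$. This is of no use when $\dim H=\infty$, because almost every $y$ lies outside $H$. We set to zero only the component of $y$ along $h$. By independence the cancellation still holds, and what remains is an integral on the real line.

The proof of the main theorem consists of Lemmas \ref{Le:Taylor} and \ref{Le:key} and one change of variable. Earlier work, and the origin of the ingredients, are discussed in Section \ref{sect:biblio}.

\section{Notation and preliminaries}

From now on $|h|$ and $\langle h,k\rangle$ denote the norm and the inner product of $H$. We need only the following basic facts about $\gamma$, see \cite[Ch.~2]{Boga}. The closure $X^*_\gamma$ of $X^*$ in $L^2(X,\gamma)$ consists of centered, jointly Gaussian random variables. There is a linear isometry $h\mapsto\hat h$ of $H$ onto $X^*_\gamma$ such that
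\begin{equation}\label{cov}
\int_X \ell\,\hat h\,d\gamma=\ell(h),\quad \ell\in X^*,
\end{equation}
and the Cameron-Martin formula holds:
\begin{equation}\label{CM}
\int_X F(y+h)\,\gamma(dy)=\int_X F\,e^{\hat h-|h|^2/2}\,d\gamma,\quad F\in C_b(X),\ h\in H .
\end{equation}
We write $\xi$ for a real standard Gaussian variable. If $|k|=1$, then $\hat k$ has the law of $\xi$.

A map $F$ from $X$ to a Banach space is $H$-differentiable at $x$ if $H\ni h\mapsto F(x+h)$ is Fr\'echet differentiable at $0$, and the derivative is denoted by $D_HF(x)$. For real valued $f$, the form $D_Hf(x)\in H'$ is represented by the vector $\nabla_Hf(x)\in H$, and $D^2_Hf=D_H(D_Hf)$ takes values in the space $\mathcal L^{(2)}(H)$ of bounded bilinear forms. Recall that a symmetric form $B$ has norm $\|B\|=\sup_{|k|=1}|B(k,k)|$.

For $t>0$ we set
$$\sigma=\sigma(t)=\sqrt{1-e^{-2t}},\qquad c=c(t)=e^{-t}/\sigma(t).$$
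Since $c=(\arccos e^{-t})'$ and $\sigma'=c^2\sigma$, we have
\begin{equation}\label{int}
\int_0^\infty c\,dt=\frac\pi2,\qquad \int_0^\infty c^2\sigma^\alpha\,dt=\frac1\alpha\quad(\alpha>0).
\end{equation}
Moreover $c$ decreases from $+\infty$ to $0$, with $c'=-c/\sigma^2$ and $\sigma\leq 1/c$. So for $\rho>0$, $\alpha\geq0$ and continuous $\psi\geq0$, the substitution $a=c(t)\rho$ gives
\begin{equation}\label{scaling}
\int_0^\infty\sigma^\alpha\,\psi(c\rho)\,dt\leq\rho^{2+\alpha}\int_0^\infty\frac{\psi(a)}{a^{3+\alpha}}\,da .
\end{equation}

\section{H\"older spaces and Schauder theorems}

We work in the same function spaces as \cite{CL}.

\begin{Definition}
For a map $F$ from $X$ to a Banach space and for $0\leq\alpha<1$, let
$$[F]_\alpha=\sup_{x\in X,\ h\in H\setminus\{0\}}\frac{\|F(x+h)-F(x)\|}{|h|^\alpha}.$$
If $0<\alpha<1$, then $C^\alpha_H(X)$ is the space of the $f\in C_b(X)$ with $\|f\|_{C^\alpha_H(X)}:=\|f\|_\infty+[f]_\alpha<\infty$. The space $C^{2+\alpha}_H(X)$ consists of the twice $H$-differentiable $f\in C_b(X)$ such that $D_Hf:X\to H'$ and $D^2_Hf:X\to\mathcal L^{(2)}(H)$ are continuous and
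$$\|f\|_{C^{2+\alpha}_H(X)}:=\|f\|_\infty+\|D_Hf\|_\infty+\|D^2_Hf\|_\infty+[D^2_Hf]_\alpha<\infty .$$
\end{Definition}

The first lemma is a known converse of Taylor's theorem (see \cite{J}), whose proof we include.

\begin{Lemma}\label{Le:Taylor}
Let $u:X\to\R$, $A:X\to H'$ and $B:X\to\mathcal L^{(2)}(H)$, with every $B(x)$ symmetric, and set
\begin{equation}\label{rem}
r(x,h)=u(x+h)-u(x)-A(x)(h)-\tfrac12B(x)(h,h).
\end{equation}
Assume that $|r(x,h)|\leq K|h|^{2+\alpha}$ for all $x\in X$ and $h\in H$, where $0<\alpha<1$. Then $u$ is twice $H$-differentiable, $D_Hu=A$, $D^2_Hu=B$, and $[B]_\alpha\leq20K$.
\end{Lemma}

\begin{proof}
Clearly $D_Hu=A$. For $h,k\in H$, the definition of $r$ gives
\begin{equation}\label{identity}
\begin{split}
&r(x,h+k)-r(x,h)-r(x+h,k)\\
&\qquad=\big(A(x+h)-A(x)-B(x)(h,\cdot)\big)(k)+\tfrac12\big(B(x+h)-B(x)\big)(k,k).
\end{split}
\end{equation}
On the sphere $|k|=|h|$ the left-hand side has modulus at most $10K|h|^{2+\alpha}$. The same is then true of its odd and even parts in $k$, which are the two terms on the right. Hence
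$$\|A(x+h)-A(x)-B(x)(h,\cdot)\|\leq10K|h|^{1+\alpha},\qquad \|B(x+h)-B(x)\|\leq20K|h|^\alpha ,$$
and the first inequality says that $D_HA=B$.
\end{proof}

To find $A$ and $B$ we expand the density in \eqref{CM} to second order. For $f\in C_b(X)$, $t>0$ and $x\in X$, let $F_{t,x}(y)=f(e^{-t}x+\sigma y)$, and define
\begin{equation}\label{AB}
A_tf(x)(h)=c\int_XF_{t,x}\,\hat h\,d\gamma,\qquad
B_tf(x)(h,k)=c^2\int_XF_{t,x}\,\big(\hat h\hat k-\langle h,k\rangle\big)\,d\gamma .
\end{equation}
These forms are norm continuous in $(t,x)$. Indeed, $(t,x)\mapsto F_{t,x}\in L^2(X,\gamma)$ is continuous by dominated convergence, while $\|\hat k\|_{L^2}=1$ and $\|\hat k^2-1\|_{L^2}=\sqrt2$ for all unit vectors $k$.

\begin{Lemma}\label{Le:key}
Let $0\leq\alpha<1$ and let $f\in C_b(X)$ satisfy $[f]_\alpha<\infty$. For $t>0$, $x\in X$ and $h\in H$ we have
\begin{equation}\label{coeff}
\|A_tf(x)\|\leq c\,[f]_\alpha,\qquad \|B_tf(x)\|\leq\sqrt2\,c^2\sigma^\alpha[f]_\alpha,
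\end{equation}
and, with $a=c|h|$,
\begin{equation}\label{key}
\big|T(t)f(x+h)-T(t)f(x)-A_tf(x)(h)-\tfrac12B_tf(x)(h,h)\big|\leq4\sigma^\alpha[f]_\alpha\min\{a^2,a^3\}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $F=F_{t,x}$, fix a unit vector $k\in H$, and set $Z(y)=y-\hat k(y)k$. For every $\ell\in X^*$, the variable $\ell\circ Z=\ell-\ell(k)\hat k\in X^*_\gamma$ is orthogonal to $\hat k$, by \eqref{cov}. These variables are jointly Gaussian and $X^*$ generates the Borel $\sigma$-algebra of $X$, so $Z$ is independent of $\hat k$. Therefore, if $\E\varphi(\xi)=0$,
\begin{equation}\label{cancel}
\Big|\int_XF\,\varphi(\hat k)\,d\gamma\Big|=\Big|\int_X(F-F\circ Z)\,\varphi(\hat k)\,d\gamma\Big|\leq\sigma^\alpha[f]_\alpha\,m(\varphi),
\end{equation}
where
$$m(\varphi):=\E\big[|\xi|^\alpha|\varphi(\xi)|\big]\leq\big(\E\varphi(\xi)^2\big)^{1/2}.$$
The choices $\varphi(\xi)=\xi$ and $\varphi(\xi)=\xi^2-1$ give \eqref{coeff}.

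Now let $h=|h|k$, and set
$$q(\xi)=e^{a\xi-a^2/2},\qquad p(\xi)=1+a\xi+\tfrac12a^2(\xi^2-1).$$
By \eqref{CM}, $T(t)f(x+h)=\int_XF(y+ak)\,\gamma(dy)=\int_XF\,q(\hat k)\,d\gamma$. Thus the left-hand side of \eqref{key} is the left-hand side of \eqref{cancel} for the mean zero function $\varphi=q-p$, and it is enough to check that
\begin{equation}\label{scalar}
m(q-p)\leq4\min\{a^2,a^3\}.
\end{equation}
Weighting by $q$ shifts $\xi$ to $\xi+a$, so $\E q^2=e^{a^2}$ and $\E[qp]=1+a^2+a^4/2=\E p^2$. For $a\leq1$ this yields
$$m(q-p)^2\leq\E(q-p)^2=e^{a^2}-1-a^2-a^4/2\leq a^6,$$
and for $a\geq1$ it yields
$$m(q-p)\leq m(q)+m(p)\leq\E|\xi+a|^\alpha+(\E p^2)^{1/2}\leq(1+a^2)^{\alpha/2}+2a^2\leq4a^2 .$$
This proves \eqref{scalar}.
\end{proof}

The main theorem, \cite[Thm.~3.4]{CL}, follows by integrating in $t$.

\begin{Theorem}\label{Th:Schauder}
Let $0<\alpha<1$, $\lambda>0$ and $f\in C^\alpha_H(X)$. The solution $u$ of $\lambda u-Lu=f$ is in $C^{2+\alpha}_H(X)$, and
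$$\|u\|_\infty\leq\frac{\|f\|_\infty}{\lambda},\quad
\|D_Hu\|_\infty\leq\frac\pi2[f]_\alpha,\quad
\|D^2_Hu\|_\infty\leq\frac{\sqrt2}{\alpha}[f]_\alpha,\quad
[D^2_Hu]_\alpha\leq\frac{80}{\alpha(1-\alpha)}[f]_\alpha .$$
In particular, $\|u\|_{C^{2+\alpha}_H(X)}\leq C(\lambda,\alpha)\|f\|_{C^\alpha_H(X)}$.
\end{Theorem}

\begin{proof}
Set
$$A(x)=\int_0^\infty e^{-\lambda t}A_tf(x)\,dt,\qquad B(x)=\int_0^\infty e^{-\lambda t}B_tf(x)\,dt .$$
By \eqref{coeff} and \eqref{int} these integrals converge absolutely, with $\|A\|_\infty\leq\pi[f]_\alpha/2$ and $\|B\|_\infty\leq\sqrt2\,[f]_\alpha/\alpha$. By \eqref{res}, $\|u\|_\infty\leq\|f\|_\infty/\lambda$. The maps $u$, $A$, $B$ are continuous on $X$ by dominated convergence. Finally, \eqref{key} and \eqref{scaling} with $\rho=|h|$ bound the remainder \eqref{rem}:
\begin{equation}\label{main}
|r(x,h)|\leq4[f]_\alpha|h|^{2+\alpha}\int_0^\infty\frac{\min\{a^2,a^3\}}{a^{3+\alpha}}\,da=\frac{4[f]_\alpha}{\alpha(1-\alpha)}\,|h|^{2+\alpha}.
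\end{equation}
Lemma \ref{Le:Taylor} concludes the proof.
\end{proof}

The same tools give the other two theorems of \cite{CL}. When $\alpha=0$ the integral defining $B$ may diverge at $t=0$, so we truncate it. The truncated form then cancels in a symmetric second difference of the gradient.

\begin{Definition}
$Z_H(X,H)$ is the space of the bounded continuous maps $F:X\to H$ such that
$$\|F\|_{Z_H(X,H)}:=\|F\|_\infty+\sup_{x\in X,\ h\in H\setminus\{0\}}\frac{|F(x+h)-2F(x)+F(x-h)|}{|h|}<\infty .$$
\end{Definition}

\begin{Theorem}\label{Th:Zygmund}
Let $\lambda>0$ and $f\in C_b(X)$. The solution $u$ of $\lambda u-Lu=f$ is $H$-differentiable, $\nabla_Hu\in Z_H(X,H)$, and $\|\nabla_Hu\|_{Z_H(X,H)}\leq C\|f\|_\infty$ with an absolute constant $C$.
\end{Theorem}

\begin{proof}
We use Lemma \ref{Le:key} with $\alpha=0$, noting that $[f]_0\leq2\|f\|_\infty$. The map $A$ of the previous proof is still continuous and bounded by $\pi[f]_0/2$. For $\rho>0$ let
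$$B^\rho(x)=\int_{\{t:\ c(t)\rho\leq1\}}e^{-\lambda t}B_tf(x)\,dt,$$
and let $r_\rho$ be the remainder \eqref{rem} with $B^\rho$ in place of $B$. Suppose that $|h|\leq\rho$. Where $c\rho\leq1$ we use \eqref{key}, and where $c\rho>1$ we use
$$|T(t)f(x+h)-T(t)f(x)-A_tf(x)(h)|\leq[f]_0+c\rho\,[f]_0\leq2c\rho\,[f]_0 .$$
Then \eqref{scaling} gives
\begin{equation}\label{rho}
|r_\rho(x,h)|\leq4[f]_0\,\rho^2\int_0^\infty\frac{\min\{a,a^3\}}{a^3}\,da=8[f]_0\,\rho^2,\quad |h|\leq\rho .
\end{equation}
By \eqref{coeff}, $\rho\|B^\rho(x)\|\leq\sqrt2\,[f]_0\int_0^\infty\min\{c,\rho c^2\}\,dt$, which tends to $0$ with $\rho$ since $c$ is integrable. So \eqref{rho} with $\rho=|h|$ shows that $D_Hu=A$.

Next take $\rho=2|h|$ and $|k|=|h|$ in the identity \eqref{identity} for $r_\rho$. Its odd part in $k$ gives, by \eqref{rho},
$$\|A(x+h)-A(x)-B^\rho(x)(h,\cdot)\|\leq96[f]_0|h| .$$
The same holds for $-h$, with the same $\rho$. Adding, we get $\|A(x+h)-2A(x)+A(x-h)\|\leq192[f]_0|h|$.
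\end{proof}

Since Lemma \ref{Le:key} concerns one time $t$ only, the datum may also vary with time.

\begin{Definition}
Let $0<\alpha<1$ and $\beta\in\{\alpha,2+\alpha\}$. Then $C^{0,\beta}_H([0,T]\times X)$ is the space of the $g\in C_b([0,T]\times X)$ whose sections $g^t:=g(t,\cdot)$ belong to $C^\beta_H(X)$ and satisfy
$$\|g\|_{C^{0,\beta}_H}:=\sup_{0\leq t\leq T}\|g^t\|_{C^\beta_H(X)}<\infty .$$
\end{Definition}

\begin{Theorem}\label{Th:evolution}
Let $0<\alpha<1$, $f\in C^{2+\alpha}_H(X)$ and $g\in C^{0,\alpha}_H([0,T]\times X)$. The function $v$ in \eqref{mild} belongs to $C^{0,2+\alpha}_H([0,T]\times X)$, the maps $D_Hv$ and $D^2_Hv$ are continuous on $[0,T]\times X$, and
$$\|v\|_{C^{0,2+\alpha}_H}\leq C(T,\alpha)\big(\|f\|_{C^{2+\alpha}_H(X)}+\|g\|_{C^{0,\alpha}_H}\big).$$
\end{Theorem}

\begin{proof}
Let $M=\sup_t[g^t]_\alpha$. Letting $T(t)$ act on vector valued maps through \eqref{OU}, we set
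\begin{align*}
A(t,x)&=e^{-t}\,T(t)(D_Hf)(x)+\int_0^tA_sg^{t-s}(x)\,ds,\\
B(t,x)&=e^{-2t}\,T(t)(D^2_Hf)(x)+\int_0^tB_sg^{t-s}(x)\,ds .
\end{align*}
The form $B(t,x)$ is symmetric, because second Fr\'echet derivatives are. We have $\|v\|_\infty\leq\|f\|_\infty+T\|g\|_\infty$ and, by \eqref{coeff} and \eqref{int},
$$\|A\|_\infty\leq\|D_Hf\|_\infty+\pi M/2,\qquad \|B\|_\infty\leq\|D^2_Hf\|_\infty+\sqrt2\,M/\alpha .$$
The map $(s,t,x)\mapsto g(t-s,e^{-s}x+\sigma(s)\,\cdot\,)\in L^2(X,\gamma)$ is continuous. So the integrands of the time integrals in $v$, $A$, $B$ are continuous for $0<s\leq t\leq T$, $x\in X$, and by \eqref{coeff} they are dominated by integrable functions of $s$ alone. By dominated convergence, $v$, $A$, $B$ are continuous on $[0,T]\times X$.

Taylor's formula for the function $s\mapsto f(z+sk)$ gives
$$\big|f(z+k)-f(z)-D_Hf(z)(k)-\tfrac12D^2_Hf(z)(k,k)\big|\leq\tfrac12[D^2_Hf]_\alpha|k|^{2+\alpha},\quad z\in X,\ k\in H .$$
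We take $z=e^{-t}x+\sqrt{1-e^{-2t}}\,y$, $k=e^{-t}h$, and integrate with respect to $\gamma(dy)$. We also apply \eqref{key} to $g^{t-s}$ at time $s$, and integrate in $s$ as in \eqref{main}. The sum of the two estimates shows that $v(t,\cdot)$, $A(t,\cdot)$, $B(t,\cdot)$ satisfy the hypothesis of Lemma \ref{Le:Taylor} with
$$K=\frac12[D^2_Hf]_\alpha+\frac{4M}{\alpha(1-\alpha)},$$
for every $t\in[0,T]$. The statement follows.
\end{proof}

\section{Comments and bibliographical remarks}\label{sect:biblio}

Apart from the explicit constants, Theorems \ref{Th:Schauder}, \ref{Th:Zygmund} and \ref{Th:evolution} are Theorems 3.4, 3.6 and 3.8 of \cite{CL}. For non-degenerate operators in $\R^d$ the Schauder estimates go back to Da Prato and Lunardi \cite{DPL}. For the Gross Laplacian and related operators in Hilbert spaces see \cite{CDP,PZ,ABP}.

The forms \eqref{AB} appear in \cite{CL} as the first two derivatives of $T(t)f$, and bounds equivalent to \eqref{coeff} for small $t$ follow from \cite[Lemma 3.3]{CL}. That lemma rests on formulae for three derivatives of $T(t)f$ with bounded data (Proposition 2.3) and with differentiable data (Proposition 2.4), on H\"older estimates for $T(t)f$ and its gradient (Lemma 3.2), on an interpolation between these, and on the semigroup law. Lunardi and R\"ockner \cite{LR} extend this scheme to generalized Mehler semigroups. Bignamini and Ferrari \cite{BF} treat uniformly continuous data in Hilbert spaces, where they identify the H\"older space as an interpolation space by a Lasry-Lions regularization.

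In the present proof that whole chain is replaced by the cancellation \eqref{cancel}, and the existence of the derivatives comes out of the same identity \eqref{identity} as their H\"older continuity. Of the splitting of the time integral at $t=|h|^2$ in \cite{CL}, there remain only the two cases of the scalar inequality \eqref{scalar}. On the other hand, we rely on Gaussian independence and on the explicit density in \eqref{CM}, so we make no claim about the non-Gaussian semigroups covered by \cite{LR,BF}.

The single ingredients are classical. Measuring the regularity of solutions by polynomial approximation at each point is the method of Calder\'on and Zygmund \cite{CZ} and of Campanato \cite{Ca}; see \cite{KL} for a recent account. For the converse of Taylor's theorem see Whitney \cite{W} in one variable, and Johanis \cite{J} for a quantitative version in normed spaces. Subtracting a constant from the datum against a mean zero kernel is a standard device of potential theory. Gallou\"et, Mijoule and Swan \cite{GMS} use it for the Ornstein-Uhlenbeck operator in $\R^d$, where it brings in a moment of the whole Gaussian vector, and hence constants that grow with $d$. Testing Gaussian kernels on one direction, so as to get one-dimensional constants, is familiar from Stein's method (e.g. \cite{R}). Modifying the datum in some of the variables only, as we do in passing from $F$ to $F\circ Z$, is akin to the partial mollification of Dong and Kim \cite{DK}. The contribution of this note is to combine the cancellation \eqref{cancel} with the expansion \eqref{goal}, which to our knowledge had not been done.

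\end{document}
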